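\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Per}{\mathrm{Per}}

\title{Periodic points under polynomial block gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain periodic points in two-dimensional SFTs from gluing gaps exponentially larger than was previously possible. Let $B(n)$ be the block gluing function, and let $M(n) \leq n$ be the size of the windows one must inspect to recognize the globally valid blocks of size $n$. If $B(n)^2(B(n)+M(n)) = o(n)$ along some sequence of scales, then periodic points are dense and grow at the rate given by the entropy. For bounded $M$, this raises the $o(\log n)$ bound of Gangloff and Sablik to $o(n^{1/3})$. The proof also gives a finite criterion: a Wang tile set $T$ tiles the plane periodically as soon as its rows, and its columns, of length up to $Cg^3\log^2|T|$ can be joined across gaps of width $g$.
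\end{abstract}

\section{Introduction}

The \emph{block gluing function} $B$ of a $\Z^2$-subshift measures how quickly it mixes: $B(n)$ is the width of the gap needed to put any two of its $n \times n$ patterns side by side, or one above the other. A shift of finite type (SFT) with bounded $B$ escapes the usual pathologies of two dimensions. Its periodic points are dense, its language is decidable and its entropy is computable \cite{Wa94,Li03,BoPaSc10,PaSc15}.

Gangloff and Sablik \cite{GaSa21} set out to find the growth rate at which this ends. They showed that all three properties persist for gaps $o(\log n)$, and that all three can fail for linear gaps. Salo and T\"orm\"a \cite{SaTo26} recently showed that the range in between is well populated, realizing for example every positive rational power of $n$ asymptotically, and asked which phenomena of the linear case survive in it. In the other direction, we know of no result that produces periodic points from a superlogarithmic gap. The lack of tools for this range is pointed out in \cite{GaHeOp22}.

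The logarithm is the limit of the classical argument, which fills a straight gap of width $g$ and waits for a cross-section of the filling to repeat. There are exponentially many cross-sections, and a binary counter running along the gap can delay the repetition for exponentially long.

We give a different argument, which only glues patterns of size polynomial in $g$. It involves a second quantity. Let $M(n)$ be the least $w$ with the following property: a block of size at most $n$ occurs in the subshift whenever it can be given a margin of width $w$ so that all $w \times w$ windows of the result occur in the subshift. Trivially $M(n) \leq n$ for every subshift.

\begin{theorem}
\label{thm:main}
Let $X$ be a nonempty $\Z^2$ SFT such that
\[ \liminf_{n \to \infty} \frac{B(n)^2\,(B(n) + M(n))}{n} = 0. \]
Then periodic points are dense in $X$, and their exponential growth rate is the entropy of $X$. In particular, the language of $X$ is decidable and its entropy is computable.
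\end{theorem}

Thus if $M$ is bounded, or merely $O(B)$, then a gap of $o(n^{1/3})$ suffices. If the gap is polylogarithmic, it suffices to beat the trivial bound on $M$ by a suitable polylogarithmic factor at infinitely many scales.

Read in the contrapositive, the theorem constrains all aperiodic SFTs: each of them has $\max(B(n),M(n)) = \Omega(n^{1/3})$. The aperiodic examples of \cite{GaSa21,SaTo26} have $\max(B(n),M(n)) = O(n)$, so for this quantity the transition takes place at a power of $n$. The theorem also bears on Question~3 of \cite{SaTo26}, which concerns entropies under sublinear gluing: an SFT with gap $n^{o(1)}$ and uncomputable entropy must have $M(n) = n^{1-o(1)}$.

The proof takes place at a single scale. It therefore also gives a decidable condition which guarantees a periodic tiling, without assuming that any tiling exists. We state it for nearest neighbor rules, which include Wang tile sets.

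\begin{theorem}
\label{thm:finite}
Consider a nearest neighbor rule on an alphabet $A$ with $|A| \geq 2$. Let $g \geq 1$ and $n = 300(g+2)\lceil g \log |A| \rceil^2$. Suppose that for all $a \leq n$, any two locally valid rows of length $a$ are the bottom and top rows of a locally valid $a \times (g+2)$ block, and that the same holds for columns. Then there is a locally valid periodic configuration.
\end{theorem}

The classical argument needs lengths exponential in $g \log |A|$ here. Our bound is polynomial, and this is the correct order up to the exponent.

\begin{theorem}
\label{thm:lower}
For every $n \geq 2$ there is a nearest neighbor rule with $\log |A| = O(n^3 \log n)$, which has the gluing property of Theorem~\ref{thm:finite} for $g = 1$ and all lengths up to $n$, and has no locally valid configuration.
\end{theorem}

Dworkin and Shieh \cite{DwSh95} showed that every aperiodic tile set in the plane has \emph{deceptions}, that is, legal patches which do not extend to a tiling. Theorem~\ref{thm:main} can be seen as a quantitative relative of their result: an aperiodic SFT that mixes quickly has rectangular deceptions at every scale. Extendability of rectangles also appears in \cite{BaHuLiLi11}, as a tool for verifying mixing.

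The idea of the proof is to replace the straight gap by a staircase made of short gaps, each ending on the side of the next. We prepare a periodic diagonal strip crossed by many filled horizontal gaps, and another crossed by vertical ones. Each step of the staircase refills one half of one of these gaps, so that it passes over the end of the previous step. The other half must not change. A density decrement argument gives surroundings for the gaps in which this works at least half of the time, for any given input. Sampling the fillings at random then makes one of a few parallel gaps work for every input.

We do not locate the threshold in terms of $B$ alone, and the following remain open.

\begin{question}
Can $M$ be removed from Theorem~\ref{thm:main}? In particular, is there an aperiodic $\Z^2$ SFT whose block gluing function is polylogarithmic?
\end{question}

\begin{question}
Is the exponent $1/3$ optimal?
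\end{question}

\section{Definitions}

\subsection{Notation}

Intervals $[a,b]$ consist of integers, and logarithms are in base $2$. In a cell $(x,y) \in \Z^2$, $x$ increases to the right and $y$ upward. A \emph{rectangle} is a product of two finite intervals, and its \emph{size} is its longer side. Its \emph{$w$-neighborhood} is obtained by adding $w$ rows or columns on each of its four sides.

\subsection{Subshifts}

A \emph{pattern} over a finite alphabet $A$ is a map from a subset of $\Z^2$ to $A$. It is a \emph{block} if its domain is a rectangle, and a \emph{configuration} if its domain is $\Z^2$. An \emph{SFT} is the set of configurations avoiding all translates of finitely many given blocks. A block is \emph{globally valid} in an SFT $X$ if it occurs in a configuration of $X$, and these blocks form the \emph{language} of $X$. A configuration is \emph{periodic} if it has finitely many translates, and a nonempty SFT without such configurations is \emph{aperiodic}.

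A \emph{nearest neighbor rule} lists the pairs of symbols that may be horizontally adjacent, and those that may be vertically adjacent. A pattern is \emph{locally valid} if all its adjacent pairs are listed. The locally valid configurations form a \emph{nearest neighbor SFT}.

\subsection{Gluing properties}

Let $X$ be a nonempty SFT. Following \cite{SaTo26}, let $B_H(n)$ be the least $g$ such that any two globally valid $n \times n$ blocks occur in some configuration of $X$ on the same rows, in the given order, with exactly $g$ columns between them. It is $\infty$ if there is no such $g$. Define $B_V(n)$ in the same way for vertical stacking, and put $B(n) = \max(1, B_H(n), B_V(n))$. The definition in \cite{GaSa21} asks for gluing at all sufficiently large offsets, so it is at least as demanding.

For $n \geq 2$, let $M(n)$ be the least $w \geq 2$ such that the following holds. If $D$ is a rectangle of size at most $n$, and $p$ is a block on the $w$-neighborhood of $D$ all of whose $w \times w$ subblocks are globally valid, then $p|_D$ is globally valid. The value $w = n$ always works. If every locally valid block of a nearest neighbor SFT is globally valid, then $M(n) = 2$ for all $n$.

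\subsection{Entropy}

Let $N_{a,c}$ be the number of globally valid $a \times c$ blocks. The \emph{entropy} of $X$ is
\[ h(X) = \lim_{a \to \infty} \frac{\log N_{a,a}}{a^2} = \inf_{a,c} \frac{\log N_{a,c}}{ac}. \]
Let $\Per_N(X)$ be the number of configurations of $X$ invariant under $N\Z^2$. The \emph{growth rate of periodic points} is $\limsup_N N^{-2} \log \Per_N(X)$. It is at most $h(X)$, since $\Per_N(X) \leq N_{N,N}$.

\section{Gluing systems}

We prove Theorems~\ref{thm:main} and~\ref{thm:finite} together, from a short list of axioms. Fix a nearest neighbor rule on $A$ with $|A| \geq 2$, and integers $g \geq 1$, $w \geq 2$ and $n \geq g + w$.

\begin{definition}
An \emph{$(n,g,w)$-system} is a nonempty translation invariant family of locally valid blocks, called \emph{good}, satisfying the axioms below. A pattern is \emph{locally good} if all the $w \times w$ blocks it contains are good.
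\begin{itemize}
\item[(G1)] Subblocks of good blocks are good.
\item[(G2)] A good block extends to a good block on any rectangle of size at most $n$ containing its domain.
\item[(G3)] For $a \leq n$, any two good $a \times w$ blocks are the bottom and top parts of a good $a \times (2w+g)$ block. Any two good $w \times a$ blocks are the left and right parts of a good $(2w+g) \times a$ block.
\item[(G4)] If $D$ is a rectangle of size at most $n$, then every locally good block on its $w$-neighborhood is good on $D$.
\end{itemize}
\end{definition}

Rotating or transposing the rule and all good blocks gives a system with the same parameters.

\begin{lemma}
\label{lem:systems}
\begin{enumerate}
\item[(a)] If $X$ is a nonempty nearest neighbor SFT and $B(n) + M(n) \leq n$, then the globally valid blocks form an $(n,B(n),M(n))$-system.
\item[(b)] Under the hypothesis of Theorem~\ref{thm:finite}, the locally valid blocks form an $(n,g,2)$-system.
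\end{enumerate}
\end{lemma}

\begin{proof}
In (a), only (G3) needs comment. Extend the lower block upward by $B(n) - B_V(n)$ rows. Then extend it to a globally valid $n \times n$ block with the same top row, extend the upper block to one with the same bottom row, and glue. The horizontal case is symmetric.

In (b), (G1), (G3) and (G4) are immediate. For (G2), we add one row or column at a time, by joining the outermost row or column to itself and keeping the adjacent line of the filling.
\end{proof}

The following is the main technical result.

\begin{theorem}
\label{thm:technical}
Consider an $(n,g,w)$-system, and put $b = \lceil g \log |A| \rceil$. Let $K \geq 1$ be an integer with $n \geq 300K^2b^2(g+w)$. Then there exist a finite index subgroup $\Lambda \leq \Z^2$ and rectangles $F_1, F_2$ with the following properties.
\begin{enumerate}
\item[(i)] The sides of $F_1$ and $F_2$ have lengths in $[4K,n]$. Their $\Lambda$-translates are pairwise disjoint and cover a set of density at least $1 - 3/K$.
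\item[(ii)] For any good blocks $p_1, p_2$ on $F_1, F_2$, there is a locally valid periodic configuration containing $p_i$ on every $\Lambda$-translate of $F_i$, for $i = 1,2$.
\end{enumerate}
\end{theorem}

We keep these hypotheses until the theorem is proved in Section~\ref{sec:periodic}. Put
\[ k = 2b+4, \qquad r = k(g+w), \qquad R = 2K(r + 2w + g). \]
Here $k$ will be the number of parallel gaps offered to one step of the staircase, $2r$ the room they take, and $R$ the average length of a step. Since $r \leq 6b(g+w)$, we have $R \leq 16Kb(g+w)$. Thus
\begin{equation}
\label{eq:sizes}
R \geq 2r + 4w + g \qquad \text{and} \qquad 2(K+8b)R < n.
\end{equation}

\section{Laminates}

\subsection{Saturated banks}

A \emph{bank} over an interval $I$ is a good block of height $w$ whose columns are indexed by $I$. A \emph{bridge} from a bank $u$ to a bank $v$ over $I$ is a block $c$ of height $g$ over $I$, such that stacking $u, c, v$ from bottom to top gives a good block. If $0 \in I$, we write $S(u,v) \subseteq A^g$ for the set of columns that appear at position $0$ in such bridges.

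This set is nonempty when $|I| \leq n$, by (G3). By (G1), it can only shrink when $u$ and $v$ are extended to a larger interval. We look for banks for which no short extension shrinks it by much.

\begin{lemma}
\label{lem:saturation}
There exist $\ell \geq KR$ with $2(\ell + 4R) < n$, and banks $u, v$ over $[-\ell,\ell]$, such that
\[ |S(u',v')| \geq \tfrac23 |S(u,v)| \]
whenever $u', v'$ are banks extending $u, v$ over an interval contained in $[-\ell-4R,\ell+4R]$.
\end{lemma}

\begin{proof}
Start with any two banks over $[-KR,KR]$. If the current banks over $[-\ell,\ell]$ have an extension that violates the inequality, extend it further to $[-\ell-4R,\ell+4R]$ by (G2), and continue from the result. After $2b$ such steps, the interval would have length $2(K+8b)R+1 \leq n$, and yet
\[ |S(u,v)| < (2/3)^{2b} |A|^g \leq (8/9)^b < 1. \]
This contradicts (G3). So the process stops earlier, with $\ell + 4R \leq (K+8b)R$.
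\end{proof}

\subsection{Stacking random bridges}

\begin{definition}
\label{def:laminate}
Let $\ell \geq R$ satisfy $2(\ell+4R) < n$. A \emph{horizontal laminate} of radius $\ell$ is a random pattern $P$ on the strip $\{|x-y| \leq \ell+3R\}$, together with $k$ fixed disjoint bands of $g$ consecutive rows, called \emph{channels}, such that the following hold.
\begin{itemize}
\item[(L1)] $P$ is locally valid, locally good, and invariant under translation by $(R,R)$.
\item[(L2)] The $w$ rows just below a channel and the $w$ rows just above it lie in $[-r,r]$ and meet no channel. The contents of the $k$ channels are independent. Outside the channels and their translates by multiples of $(R,R)$, the pattern $P$ is not random.
\item[(L3)] Fix a channel and an interval $I$ with $[-\ell,\ell] \subseteq I \subseteq [-\ell-4R,\ell+4R]$. Let $u', v'$ be banks over $I$, which agree over $[-\ell,\ell]$ with the $w$ rows of $P$ below and above the channel, respectively. Then with probability at least $1/2$, the content of the channel in the column $x = 0$ belongs to $S(u',v')$.
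\end{itemize}
\end{definition}

We call the column $x = 0$ of a channel its \emph{root}. The \emph{spine} of the laminate is the staircase path with corners $(tR, tR \pm R/2)$, $t \in \Z$. It crosses each channel, and each translate of a channel, exactly along the root. The \emph{core} consists of the cells with $|x-y| \leq \ell - r$ that either lie on the spine, or lie outside the channels and their translates. It contains the whole spine.

All these notions are preserved under rotation by $180$ degrees about the origin, if we rotate the system too. A \emph{vertical laminate} is the transpose of a horizontal laminate for the transposed system.

\begin{lemma}
\label{lem:laminate}
Let $\ell$ be as in Lemma~\ref{lem:saturation}, and let
\[ F = [R-\ell,\ell] \times [r, R-r-g-1]. \]
For every good block $p$ on $F$, there is a horizontal laminate $P$ of radius $\ell$ whose core contains $F$, and which satisfies $P|_F = p$.
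\end{lemma}

\begin{proof}
Extend the banks $u, v$ of Lemma~\ref{lem:saturation} to banks $\bar u, \bar v$ over $[-\ell-4R,\ell+4R]$. For each $s \in \bar S = S(\bar u,\bar v)$, fix a bridge $c_s$ from $\bar u$ to $\bar v$ whose column $0$ is $s$. Fix also a bridge $e$ from $\bar v$ to $\bar u$. Choose $s_1, \ldots, s_k \in \bar S$ independently and uniformly. Starting at row $-r$ and going up, stack
\[ \bar u,\ c_{s_1},\ \bar v,\ e,\quad \bar u,\ c_{s_2},\ \bar v,\ e,\quad \ldots, \quad \bar u,\ c_{s_k},\ \bar v. \]
This fills the rows $[-r,r-g-1]$. The channels are the bands holding the $c_{s_i}$.

Let $J = [-\ell-3R,\ell+4R]$, and extend $p$ to a good block $Z$ on $J \times [r,R-r-g-1]$. Its height is at least $w$ by \eqref{eq:sizes}. In the $g$ rows below $Z$, put a fixed bridge over $J$ from $\bar v$ to the bottom $w$ rows of $Z$. In the $g$ rows above $Z$, put a fixed bridge over $J$ from the top $w$ rows of $Z$ to the bank $\bar u$ shifted $R$ steps to the right. We have now filled the rows $[-r,R-r-1]$. Restrict to the strip $|x-y| \leq \ell+3R$ and repeat with period $(R,R)$ to obtain $P$.

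The strip is covered: in the rows $[-r,r]$ it has $|x| \leq \ell+4R$, and in the rows $[0,R]$ it has $x \in J$. The two bridges next to $Z$ lie in the rows $[0,R]$, and so do their banks. Consecutive bridges are at least $w$ rows apart. Hence every $w \times w$ square and every adjacent pair in the strip lies in a translate of $Z$, or in a bridge together with its two banks. This gives (L1), and (L2) is clear. The cells of $F$ have $|x-y| \leq \ell-r$ and avoid the channels, so they are in the core.

For (L3), both $\bar S$ and $S(u',v')$ are subsets of $S(u,v)$ of relative size at least $2/3$. Therefore
\[ |\bar S \setminus S(u',v')| \leq \tfrac13 |S(u,v)| \leq \tfrac12 |\bar S|. \qedhere \]
\end{proof}

\section{Seams}

We now join a horizontal laminate to a vertical one along an infinite staircase.

\begin{lemma}
\label{lem:seam}
Let $P$ and $Q$ be independent horizontal and vertical laminates of radii $\ell$ and $\ell'$, and let $\vec v = (\ell+r, -\ell'-r-R)$. Let $U$ be the region between the spines of $P$ and $Q + \vec v$, including the spines. With probability greater than $1/2$, there is a locally valid pattern on $U$ which is invariant under a nonzero multiple of $(R,R)$, and agrees with $P$ and with $Q + \vec v$ on the parts of their cores that lie in $U$.
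\end{lemma}

The proof takes up this section.

\subsection{States and transitions}

We change coordinates, so that $P$ is translated by $(-\ell-r,0)$ and $Q$ by $(0,-\ell'-r-R)$. Then $P$ is defined on $-2\ell-3R \leq x-y \leq 2R$, and $Q$ on $-R \leq x-y \leq 2\ell'+4R$. In particular, both are defined on $-R \leq x-y \leq 2R$.

Number the channels of $P$ from bottom to top, and let the $i$th occupy the rows $[\eta_i+1,\eta_i+g]$. Its root is now in the column $-\ell-r$. Number the channels of $Q$ from left to right, and let the $j$th occupy the columns $[\xi_j+1,\xi_j+g]$. Its root is in the row $-R-\ell'-r$.

The glide reflection $\gamma(x,y) = (y+R,x)$ exchanges the two roles. That is, $\gamma(Q)$ and $\gamma(P)$ are a horizontal and a vertical laminate for the transposed system, placed as above with $\ell$ and $\ell'$ exchanged. Its square is the translation by $(R,R)$.

If a block $c$ fills some rows of a channel of $Q$, write $\langle c \rangle$ for the pattern on those rows which equals $P$ to the left of $c$, equals $c$ on the channel, and equals $Q$ to the right of $c$.

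\begin{definition}
A \emph{vertical state} is a pair $(j,s) \in [1,k] \times A^g$. It is \emph{live} if the rows $[-r-w,r+w]$ of the $j$th channel of $Q$ can be filled by a block $c$, whose row $-r$ is $s$, and which is good together with the $w$ columns of $P$ on its left and the $w$ columns of $Q$ on its right.

A \emph{horizontal state} is a pair $(i,s') \in [1,k] \times A^g$. It is \emph{live} if the columns $[R-r-w,R+r+w]$ of the $i$th channel of $P$ can be filled by a block whose column $R-r$ is $s'$, and which is good together with the $w$ rows of $Q$ below it and the $w$ rows of $P$ above it.
\end{definition}

These two notions correspond to each other under $\gamma$. Live vertical states exist. Indeed, the two blocks of width $w$ in the definition are good by (G4), since their $w$-neighborhoods lie in $|x-y| \leq 2r+3w \leq R$. So (G3) provides $c$.

\begin{definition}
A \emph{transition} from a vertical state $(j,s)$ to a horizontal state $(i,s')$ consists of two blocks $c$ and $d$ as follows.
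\begin{itemize}
\item The block $c$ fills the rows $[-r,\eta_i]$ of the $j$th channel of $Q$. Its bottom row is $s$, and $\langle c \rangle$ is locally valid.
\item The block $d$ fills the columns $[-\ell-r,R-r]$ of the $i$th channel of $P$. Its first column agrees with $P$, and its last column is $s'$. It is locally valid together with the row of $\langle c \rangle$ below it and the row of $P$ above it.
\end{itemize}
Transitions from horizontal to vertical states are the images under $\gamma$ of such transitions for the pair $(\gamma(Q),\gamma(P))$. Their target states are thus located $(R,R)$ further along the diagonal.
\end{definition}

In words, the current vertical channel continues up to the $i$th horizontal channel. That channel is refilled from its root onward, and passes over the end of the vertical one.

\begin{lemma}
\label{lem:step}
With probability greater than $1/2$, every live state has a transition to a live state of the other kind.
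\end{lemma}

\begin{proof}
Fix $Q$ and a vertical state $(j,s)$. Put $I = [-2\ell-r, R+r+w]$, and let
\[ D_i = I \times [\eta_i-w+1,\eta_i], \qquad D_i' = I \times [\eta_i+g+1,\eta_i+g+w] \]
be the rectangles just below and just above the $i$th channel of $P$. They have size at most $2\ell+2R+1 \leq n$. Their $w$-neighborhoods lie in the rows $[-r-w,r+w]$. By \eqref{eq:sizes}, these neighborhoods are contained in the domain of $P$, and their cells with $x \geq -r$ are also in the domain of $Q$. In particular $v_i = P|_{D_i'}$ is a bank by (G4), and it is not random.

A \emph{candidate} for $i$ is a block $c$ filling the rows $[-r,\eta_i]$ of the $j$th channel of $Q$, with bottom row $s$, such that $\langle c \rangle$ is locally valid and its restriction to $D_i$ is good. The key point is that the set of candidates depends only on the rows $[-r,\eta_i]$ of $P$, and hence only on the channels $1, \ldots, i-1$. If there are candidates, let $c_i$ be the first one in some fixed order, and put $u_i = \langle c_i \rangle|_{D_i}$.

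Say that $i$ \emph{fails} if it has candidates, but no bridge from $u_i$ to $v_i$ agrees with $P$ on the root of the $i$th channel. In the original coordinates of $P$, the interval $I$ is $[-\ell,\ell+R+2r+w]$. Over its part $[-\ell,\ell]$ the bank $u_i$ agrees with $P$, because $\xi_j \geq -r$. So by (L2) and (L3), the conditional probability that $i$ fails, given the channels $1, \ldots, i-1$, is at most $1/2$. Whether $i$ fails is determined by the channels $1, \ldots, i$. Hence all $i \in [1,k]$ fail with probability at most $2^{-k}$.

The same bound holds for each horizontal state, by symmetry. There are at most $2k2^b$ states in total, and
\[ 2k\,2^{b-k} = (2b+4)\,2^{-b-3} < 1/2. \]
So with probability greater than $1/2$, every state has an index that does not fail. Assume this, and suppose that $(j,s)$ is live, with witness $c$.

The pattern $\langle c \rangle$ is locally valid and locally good. Indeed, a $w \times w$ square or an adjacent pair that meets the channel lies in the good block given by liveness, and any other lies in $P$ or in $Q$. The domain of $\langle c \rangle$ contains the $w$-neighborhood of each $D_i$, so $\langle c \rangle|_{D_i}$ is good by (G4). Thus a restriction of $c$ is a candidate for every $i$.

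Choose an index $i$ that does not fail, and a bridge from $u_i$ to $v_i$ that agrees with $P$ on the root. Let $d$ be its restriction to the columns $[-\ell-r,R-r]$, and let $s'$ be the last column of $d$. Then $(c_i,d)$ is a transition from $(j,s)$ to $(i,s')$. Since $R-r-w > r \geq \xi_j+g$, the bank $u_i$ agrees with $Q$ over $[R-r-w,R+r+w]$. The restriction of the bridge to these columns therefore shows that $(i,s')$ is live. The case of horizontal states is symmetric.
\end{proof}

\subsection{The staircase}

\begin{proof}[Proof of Lemma~\ref{lem:seam}]
Assume the conclusion of Lemma~\ref{lem:step}. There are finitely many states and at least one is live, so we find a bi-infinite periodic sequence
\[ \cdots \to (j_t,s_t) \to (i_t,s'_t) \to (j_{t+1},s_{t+1}) \to \cdots \]
of transitions between live states, alternately vertical and horizontal. Translate the two transitions leaving $(j_t,s_t)$ and $(i_t,s'_t)$ by $(tR,tR)$. Put $x_t = tR + \xi_{j_t}$ and $y_t = tR + \eta_{i_t}$.

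Each channel in use receives two blocks, one from the transition entering its state and one from the transition leaving it. They share one row or column, on which they agree. Together they give locally valid blocks on the rectangles
\begin{align*}
H_t &= [tR-\ell-r,\ x_{t+1}] \times [y_t+1,\ y_t+g], \\
V_t &= [x_t+1,\ x_t+g] \times [(t-1)R-\ell'-r,\ y_t].
\end{align*}
Let
\[ \Omega = \bigcup_{t} \{x > x_t,\ y \leq y_t\}, \qquad \text{so that} \qquad \Z^2 \setminus \Omega = \bigcup_t \{x \leq x_{t+1},\ y > y_t\}. \]
The $V_t$ lie in $\Omega$, and the $H_t$ in its complement. Define a pattern $z$ on $U$ as follows: use $Q$ on $\Omega$ and $P$ outside $\Omega$, and then overwrite all the $H_t$ and $V_t$ with their new contents. See Figure~\ref{fig:seam}.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[black!8] (0,-4) -- (0,-0.6) -- (3.6,-0.6) -- (3.6,3.6) -- (5.4,3.6) -- (5.4,6) -- (9,6) -- (9,8) -- (10.5,8) -- (10.5,-4) -- cycle;
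\foreach \y/\a/\b in {-0.6/-4.5/3.6, 0/-4.5/3.6, 0.6/-4.5/3.6, 2.4/-1.5/3.6, 3/-1.5/3.6, 3.6/-1.5/5.4, 5.4/1.5/5.4, 6/1.5/9, 6.6/1.5/9}
  \draw[black!35,line width=2pt] (\a,\y) -- (\b,\y);
\foreach \x/\a/\b in {0.6/-4/-0.6, 2.4/-4/-0.6, 3/-4/-0.6, 3.6/-4/3.6, 5.4/-1/6, 6/-1/6, 6.6/-1/6, 8.4/2/6, 9/2/8, 9.6/2/8}
  \draw[black!35,line width=2pt] (\x,\a) -- (\x,\b);
\foreach \y/\a/\b in {-0.6/-3.5/3.6, 3.6/-0.5/5.4, 6/2.5/9}
  \draw[line width=2.5pt] (\a,\y) -- (\b,\y);
\foreach \x/\a/\b in {0/-4/-0.6, 3.6/-3/3.6, 5.4/0/6, 9/3/8}
  \draw[line width=2.5pt] (\x,\a) -- (\x,\b);
\draw[dashed] (-3.5,-1.5) -- (-3.5,1.5) -- (-0.5,1.5) -- (-0.5,4.5) -- (2.5,4.5) -- (2.5,7.5);
\draw[dashed] (1.5,-4) -- (1.5,-3) -- (4.5,-3) -- (4.5,0) -- (7.5,0) -- (7.5,3) -- (10.5,3);
\node at (-3,5.5) {$P$};
\node at (8.5,-2) {$Q$};
\node at (-1.8,-1.2) {$H_0$};
\node at (4.2,1.6) {$V_1$};
\node at (4.2,4.2) {$H_1$};
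\end{tikzpicture}
\caption{A seam, not to scale. The spines are dashed and $\Omega$ is shaded. Gray channels keep their original contents. The black parts, which start at roots, are refilled.}
\label{fig:seam}
\end{figure}

Cells of $\Omega$ satisfy $x-y > -2r$, and the other cells satisfy $x-y < R+2r$. So $z$ uses $P$ and $Q$ only where they are defined. The core of $P$ lies in $x-y \leq -2r$, and so avoids $\Omega$. The core of $Q$ lies in $x-y \geq R+2r$, and so is contained in $\Omega$. The rectangles $H_t$ and $V_t$ meet the cores only along roots, which are unchanged. Hence $z$ agrees with $P$ and $Q$ on their cores. It is invariant under a nonzero multiple of $(R,R)$, since the sequence of transitions is periodic.

It remains to check local validity. An adjacent pair that crosses the boundary of $\Omega$ has one of the forms
\begin{align*}
&(x,y_t),\ (x,y_t+1) &&\text{with } x_t < x \leq x_{t+1}, \\
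&(x_t,y),\ (x_t+1,y) &&\text{with } y_{t-1} < y \leq y_t,
\end{align*}
and so meets $H_t$ or $V_t$. Thus a pair meeting none of the rectangles comes entirely from $P$ or entirely from $Q$, and is allowed.

Now consider the neighbors of $H_t$. The row above it comes from $P$. The row below it consists of $P$ up to column $x_t$, then the top row of $V_t$, and then $Q$. These are exactly the rows with which the two blocks forming $H_t$ were required to be compatible. The first column of $H_t$ lies on the spine, so it has no left neighbors in $U$. By symmetry, $V_t$ is compatible with the columns on its left and right, and has no neighbors below it in $U$. Finally, the right end of $H_t$ is part of the column to the left of $V_{t+1}$, and the top end of $V_t$ is part of the row below $H_t$, so these pairs have been checked as well.
\end{proof}

\section{Periodic points and entropy}
\label{sec:periodic}

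\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Let $\ell, \ell' \geq KR$ be given by Lemma~\ref{lem:saturation} for the system and for its transpose. Let $\vec v$ be as in Lemma~\ref{lem:seam}, and let $\Lambda$ be generated by $(R,R)$ and $2\vec v$. Let $F_1$ be the rectangle $F$ of Lemma~\ref{lem:laminate}. Let $F_2$ be the transpose of the corresponding rectangle for $\ell'$, translated by $\vec v$.

The sides of these rectangles are $2\ell-R+1$, $2\ell'-R+1$ and $R-2r-g$, all of which lie in $[4K,n]$. Translation by $\vec v$ increases $x-y$ by $\ell+\ell'+2r+R$. On $F_1$ we have $|x-y| \leq \ell-r$, and on $F_2 - \vec v$ we have $|x-y| \leq \ell'-r$. Translates of $F_1$ by distinct multiples of $(R,R)$ occupy different rows, and those of $F_2$ different columns. So the $\Lambda$-translates are disjoint, and their density is
\[ \frac{(2\ell+2\ell'-2R+2)(R-2r-g)}{2R(\ell+\ell'+2r+R)} \geq \frac{2K-1}{2K+2}\Big(1-\frac1K\Big) \geq 1 - \frac3K. \]
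This proves (i).

Given $p_1$ and $p_2$, use Lemma~\ref{lem:laminate} to choose independent laminates $P$ and $Q$ such that $P$ contains $p_1$ on $F_1$, and $Q+\vec v$ contains $p_2$ on $F_2$. By Lemma~\ref{lem:seam}, with probability greater than $1/2$ there is a seam between $P$ and $Q+\vec v$. Applying the same lemma after a rotation by $180$ degrees, with probability greater than $1/2$ there is a seam between $Q-\vec v$ and $P$. Fix an outcome for which both exist.

Translate the two seams by all multiples of $2\vec v$. Their domains cover the plane. Consecutive ones share exactly a spine, on which they agree. A spine is a staircase path that separates the plane, so every adjacent pair of cells lies in a common seam. We thus obtain a locally valid configuration. It is invariant under $2\vec v$ and under a nonzero multiple of $(R,R)$, so it is periodic. It agrees with $P+2m\vec v$ and with $Q+(2m+1)\vec v$ on their cores for all $m \in \Z$, which gives (ii).
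\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:systems}(b), Theorem~\ref{thm:technical} applies with $w = 2$ and $K = 1$. Good blocks on $F_1$ and $F_2$ exist by (G1) and (G2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large enough $c$, recording at each cell the $(c+1) \times (c+1)$ block based there conjugates $X$ to a nearest neighbor SFT. Globally valid $a \times a'$ blocks of the new SFT correspond to those of $X$ of shape $(a+c) \times (a'+c)$. So its functions satisfy $B'(n) \leq B(n+c)+c$ and $M'(n) \leq M(n+c)$, and the hypothesis is preserved. The conclusions are conjugacy invariant. We may thus assume that $X$ is a nearest neighbor SFT, and that $|A| \geq 2$.

Let $K \geq 1$. By hypothesis there is an $n$ for which $g = B(n)$ and $w = M(n)$ satisfy $n \geq 300K^2 \lceil g \log|A| \rceil^2 (g+w)$. By Lemma~\ref{lem:systems}(a), Theorem~\ref{thm:technical} applies to the globally valid blocks. Every globally valid block of size at most $4K$ has a translate that extends to one on $F_1$, and hence occurs in a periodic point. Since $K$ is arbitrary, periodic points are dense.

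Next we count them. If $F_i$ has shape $a \times a'$, then it carries at least $2^{h(X)aa'}$ globally valid blocks. Its boundary has at most $2(a+a') \leq aa'/K$ cells. So there is a family of at least
\[ 2^{(h(X) - K^{-1}\log|A|)\,|F_i|} \]
such blocks which all agree on the boundary. Take $p_i$ from this family, and let $z$ be the resulting periodic point. Replacing the blocks on the $\Lambda$-translates of $F_i$ by arbitrary members of the family keeps $z$ in $X$. Hence, for every $N$ such that $N\Z^2 \leq \Lambda$ and $z$ is invariant under $N\Z^2$,
\[ \frac{\log \Per_N(X)}{N^2} \geq \Big(1-\frac3K\Big) h(X) - \frac{\log |A|}{K}. \]
There are arbitrarily large such $N$. Letting $K$ tend to infinity shows that the growth rate of periodic points is $h(X)$.

The computability statements now follow in the usual way. Blocks that are not globally valid can be enumerated by compactness, and globally valid ones by listing periodic points. So the language is decidable, and $N^{-2} \log N_{N,N}$ gives computable upper bounds converging to $h(X)$. For lower bounds, at least $\Per_N(X)\,|A|^{-4N}$ of the $N\Z^2$-invariant points agree on the boundary of $[1,N]^2$, and their restrictions to this square can be concatenated freely. Therefore
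\[ h(X) \geq \frac{\log \Per_N(X)}{N^2} - \frac{4\log|A|}{N} \]
for all $N$, and the supremum of these computable bounds is $h(X)$.
\end{proof}

\section{A lower bound for the finite criterion}

We now prove Theorem~\ref{thm:lower}. The rule will describe a partition of the plane into bars of bounded length, each ending on the side of another. Any such partition contains a windmill of four bars, the familiar obstruction to guillotine cutting, and we color the bars so as to exclude windmills.

Digraphs of large girth in which all small sets are dominated were constructed by Anbalagan et al.\ \cite{AnHuLoNoVeWu15}. We only need to avoid closed walks of length four, and a direct construction gives the size bound we want.

\begin{lemma}
\label{lem:digraph}
For $n \geq 2$, there is a digraph with $2^{O(n^3 \log n)}$ vertices and no closed walk of length $4$, in which any $2n$ vertices have a common out-neighbor.
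\end{lemma}

\begin{proof}
The vertices are the tuples $(m,E_1,E_2,E_3)$, where $m \in [0,(2n)^4]$, and $E_i \subseteq [0,(2n)^4]$ has at most $(2n)^i$ elements. There is an arc from $(m,E_1,E_2,E_3)$ to $(m',E_1',E_2',E_3')$ if
\[ m \in E_1', \qquad E_1 \subseteq E_2', \qquad E_2 \subseteq E_3', \qquad m' \notin E_3. \]
After three arcs, the number $m$ of the starting vertex lies in the set $E_3$ of the current vertex, so a fourth arc cannot return to the start.

Given at most $2n$ vertices, let $E_1'$ consist of their numbers $m$, and let $E_2'$ and $E_3'$ be the unions of their sets $E_1$ and $E_2$. The union of their sets $E_3$ has at most $(2n)^4$ elements, so we can pick $m'$ outside it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A symbol consists of a type $\mathsf H$ or $\mathsf V$, a counter in $[1,n]$, and a color, which is a vertex of the digraph of Lemma~\ref{lem:digraph}. The rule for horizontal neighbors is as follows.
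\begin{itemize}
\item Two $\mathsf H$-symbols have the same color, and the right one has a larger counter.
\item Two $\mathsf V$-symbols are unconstrained.
\item If the types differ, in either order, then there is an arc from the color of the $\mathsf H$-symbol to that of the $\mathsf V$-symbol.
\end{itemize}
The rule for vertical neighbors is the same, with the two types exchanged and ``upper'' in place of ``right''.

Any two locally valid rows of length $a \leq n$ can be joined by one row of $\mathsf H$-symbols with counters $1, \ldots, a$. As its color, we use a common out-neighbor of all colors in the two rows. Columns are symmetric.

Suppose there is a locally valid configuration. Horizontal runs of $\mathsf H$-symbols and vertical runs of $\mathsf V$-symbols have length at most $n$. Start at an $\mathsf H$-cell and walk right to the first $\mathsf V$-cell, then up to the first $\mathsf H$-cell, then left to the first $\mathsf V$-cell, and so on, always turning left. Let $\lambda_0, \lambda_1, \ldots \in [1,n]$ be the lengths of the legs. The colors at the turning points form a walk in the digraph.

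If $\lambda_{i+2} \leq \lambda_i$, then leg $i+3$ heads toward a cell of leg $i$ other than its endpoint. That cell has the type at which leg $i+3$ stops, so $\lambda_{i+3} \leq \lambda_{i+1}$. As the lengths are bounded, $\lambda_{i+2} \leq \lambda_i$ holds for some $i$, and hence for all later $i$. Eventually, then, $\lambda_{i+2} = \lambda_i$ for all $i$, and the path goes around a rectangle. The colors of its corners form a closed walk of length $4$, a contradiction.
\end{proof}

\end{document}
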